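\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bussproofs}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\INF}{\mathbf{INF}}
\newcommand{\CNF}{\mathbf{CNF}}
\newcommand{\INFi}{\mathbf{INF}^{\iota}}
\newcommand{\CNFi}{\mathbf{CNF}^{\iota}}
\newcommand{\INFr}{\mathbf{INF}^{\iota\prime}}
\newcommand{\CNFr}{\mathbf{CNF}^{\iota\prime}}
\newcommand{\hyp}[3]{\AxiomC{$#1$}\noLine\UnaryInfC{$#2$}\noLine\UnaryInfC{$#3$}}

\begin{document}
\title{A Short Proof of Normalisation for Negative Free Logics without and with Definite Descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent K\"urbis has shown that deductions in intuitionist and classical negative free logic, without and with the description operator $\iota$, can be brought into normal form. This paper gives one short proof for all four systems. Detours through the connectives, the quantifiers and $\iota$ are removed by a double induction in which lengths of segments are not counted and classical \emph{reductio} needs no separate argument. The detours specific to negative free logic are removed only once, at the end, by procedures each of which lowers a weight. Two devices keep these stages apart: a restriction on identity elimination, and permutations at more premises than is customary.
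\end{abstract}

\section{Introduction}
Russell held that a definite description `the $F$' only seems to be a singular term \citep{russell}. Those who take it at face value owe an account of what happens when it fails to refer. Negative free logic gives the account closest to Russell's own: no atomic sentence about the $F$ is then true. \citet[Sec.~7.10]{tennant} formulated rules of natural deduction for this logic and for the description operator $\iota$. If such rules are to fix the meanings of the expressions they govern, the detours they permit should be removable.

\citet{kurbis} proved normalisation for four systems, intuitionist and classical, without and with $\iota$. In the systems with $\iota$ he allows only atomic terms to instantiate the rules, which costs nothing thanks to a rule adapted from \citet{indrzejczak}. His proofs follow \citet{prawitz}. They are inductions over a rank that records the highest degree of a maximal segment and the total length of the segments of that degree, and the segment to be reduced next has to be chosen with care. The detours peculiar to free logic are cleared away anew after each step, which calls for an analysis of how removing one kind creates another. The classical system with $\iota$ receives a further argument, based on \citep{andou}. To my knowledge these are so far the only proofs for these systems.\footnote{\citet{petrukhin} extends the method to a neutral free logic.}

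I shall prove the four theorems together, in three steps. The first confines identity elimination to what I call plain applications. The second removes the detours through the connectives, the quantifiers and $\iota$, by induction on a bound for their degree and on the size of the deduction. Here classical \emph{reductio} is just one of the rules above which inferences are permuted. The third step removes the detours specific to free logic. Each of its procedures lowers a weight and none undoes the second step, so there is no need to ask which of these detours create which others. The transformation is effective, and no normalisation result is assumed.

Much of the material is inherited. The systems and the notion of normal form are K\"urbis's. The reductions are those of Prawitz and Tennant, those of \citet{stalmarck} and \citet{andou} for \emph{reductio}, and variants of K\"urbis's for identity and existence. The double induction descends from \citet{gentzen}, and arguments of this type are used for permutative conversions by \citet{jm}.\footnote{\citet{suresh} also replaces maximal segments by single cuts, for propositional logic, while retaining a rank.} What I add is the notion of a plain application and the choice of the premises at which to permute, which together make the steps independent, and the weight that disposes of the last step.

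\section{Systems of Intuitionist and Classical Free Logic}
\subsection{Preliminaries}
The language has parameters, constants, bound variables, predicate letters, identity $=$, the existence predicate $\exists!$, and $\bot$, $\land$, $\lor$, $\to$, $\forall$, $\exists$. $\neg A$ abbreviates $A\to\bot$. Parameters and constants are the \emph{atomic} terms. The systems with descriptions also have \emph{complex} terms $\iota xF$. A formula is \emph{atomic} if it consists of a predicate letter, $=$ or $\exists!$ and its arguments, and \emph{prime} if in addition no argument is complex. A formula other than $\bot$ that is not atomic is \emph{compound}. $A^x_t$ is the result of putting $t$ for the free occurrences of $x$ in $A$.

\begin{definition}
The \emph{degree} of a formula is the number of occurrences of $\land$, $\lor$, $\to$, $\forall$, $\exists$ and $\iota$ in it.
\end{definition}

\noindent Putting an atomic term for a variable or parameter leaves degrees unchanged.

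Discharge may be vacuous. In the rules below, $a$ is an \emph{eigenparameter}: it occurs only in the subdeductions in which the rule discharges assumptions, and there in no other open assumption, and it does not occur in $A$, $F$, $C$ or $t$. Each inference has its own eigenparameter and its own assumption classes. Both are tacitly renamed when deductions are copied or combined. The \emph{major} premise of an elimination rule, and of $(=I^n)$ and $(=I^{nG})$, is the leftmost one. The others are \emph{minor}.

\subsection{The Systems without Definite Descriptions}
$\INF$ has the usual introduction and elimination rules for $\land$, $\lor$ and $\to$, the rule $(\bot E)$ by which any formula follows from $\bot$, and these:

\begin{center}
\hyp{[\exists!a]}{\vdots}{A^x_a}\LeftLabel{$(\forall I)$}\UnaryInfC{$\forall xA$}\DisplayProof
\qquad
\AxiomC{$\forall xA$}\AxiomC{$\exists!t$}\LeftLabel{$(\forall E)$}\BinaryInfC{$A^x_t$}\DisplayProof

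\bigskip
\AxiomC{$A^x_t$}\AxiomC{$\exists!t$}\LeftLabel{$(\exists I)$}\BinaryInfC{$\exists xA$}\DisplayProof
\qquad
\AxiomC{$\exists xA$}\hyp{[A^x_a]\ [\exists!a]}{\vdots}{C}\LeftLabel{$(\exists E)$}\BinaryInfC{$C$}\DisplayProof

\bigskip
\AxiomC{$\exists!t$}\LeftLabel{$(=I^n)$}\UnaryInfC{$t=t$}\DisplayProof
\quad
\AxiomC{$s=t$}\AxiomC{$A^x_s$}\LeftLabel{$(=E)$}\BinaryInfC{$A^x_t$}\DisplayProof
\quad
\AxiomC{$Rt_1\ldots t_n$}\LeftLabel{$(AD)$}\UnaryInfC{$\exists!t_i$}\DisplayProof
\end{center}

\noindent In $(AD)$, $R$ is a predicate letter or $=$. The classical system $\CNF$ does without $\land$, $\lor$ and $\exists$ and adds the rule $(\bot E_C)$, which concludes $A$ from $\bot$ and discharges $\neg A$. Its applications with vacuous discharge count as $(\bot E)$.

\subsection{The Systems with Definite Descriptions}
$\INFi$ and $\CNFi$ add Tennant's rules:

\begin{center}
\AxiomC{$\exists!t$}\hyp{[a=t]}{\Xi}{F^x_a}\hyp{[F^x_a]\ [\exists!a]}{\Pi}{a=t}
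\LeftLabel{$(\iota I)$}\TrinaryInfC{$\iota xF=t$}\DisplayProof

\bigskip
\AxiomC{$\iota xF=t$}\AxiomC{$u=t$}\LeftLabel{$(\iota E_1)$}\BinaryInfC{$F^x_u$}\DisplayProof
\quad
\AxiomC{$\iota xF=t$}\AxiomC{$F^x_u$}\AxiomC{$\exists!u$}\LeftLabel{$(\iota E_2)$}\TrinaryInfC{$u=t$}\DisplayProof
\end{center}

\noindent His third elimination rule, $(\iota E_3)$, leads from $\iota xF=t$ to $\exists!t$. It is an instance of $(AD)$, and whatever I say about $(AD)$ covers it.

K\"urbis's theorems concern the variants $\INFr$ and $\CNFr$. In these, $t$ and $u$ must be atomic in $(\forall E)$, $(\exists I)$, $(\iota I)$, $(\iota E_1)$ and $(\iota E_2)$, and $(=I^n)$ gives way to:

\begin{prooftree}
\AxiomC{$\exists!t$}\hyp{[a=t]}{\vdots}{C}\LeftLabel{$(=I^{nG})$}\BinaryInfC{$C$}
\end{prooftree}

\noindent `The four systems' are $\INF$, $\CNF$, $\INFr$ and $\CNFr$.

\subsection{Two Simplifying Lemmas}
\begin{definition}
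An application of $(=E)$ is \emph{plain} if

(i) $A$ is atomic but not formed with $\exists!$, and $x$ is free in $A$ and occurs free only as an entire argument of its predicate; and

(ii) either exactly one of $s$ and $t$ is complex, or all three formulas of the inference are prime.
\end{definition}

\begin{lemma}\label{plain}
In each of the four systems, $A^x_t$ can be deduced from $s=t$ and $A^x_s$ with only plain applications of $(=E)$.
\end{lemma}

\begin{proof}
$\exists!s$ yields $s=s$, either by $(=I^n)$ or by $(=I^{nG})$ and a plain step with $a=s$ for both premises. So if at most one of $s$, $t$ is complex, $s=t$ yields $t=s$ by a plain step with minor premise $s=s$. In particular, given $\exists!r$ for a complex term $r$, $(=I^{nG})$ lets us assume $b=r$ for a fresh $b$, and we then also have $r=b$ and $\exists!b$. Call this \emph{naming} $r$.

Suppose first that at most one of $s$, $t$ is complex, and use induction on the degree of $A$. By symmetry the induction hypothesis is available in both directions. Write $A(s)$ for $A^x_s$, and similarly for terms. We may assume that $x$ is free in $A$.

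(1) $A$ is atomic and has no complex argument. If it is $\exists!x$, apply $(AD)$ to $s=t$. Otherwise one plain step suffices.

(2) $A$ is $\iota yF=c$, with $c$ an atomic term. From $A(s)$ we have $\exists!c$. From $a=c$ we get $F^y_a(s)$ by $(\iota E_1)$, and then $F^y_a(t)$ by induction hypothesis. From $F^y_a(t)$ and $\exists!a$ we get $F^y_a(s)$ by induction hypothesis, and then $a=c$ by $(\iota E_2)$. Now $(\iota I)$ gives $A(t)$.

(3) $A$ is any other atomic formula, so it has a complex argument $r$. $A(s)$ is or yields $\exists!r(s)$. Name $r(s)$ by $b$. Case (2) turns $r(s)=b$ into $r(t)=b$. If $A$ is $\exists!r$, finish with $(AD)$. Otherwise let $B$ be $A$ with $b$ in that argument place. Go from $A(s)$ to $B(s)$ by a plain step, to $B(t)$ by induction hypothesis, and to $A(t)$ by a plain step with major premise $b=r(t)$.

(4) $A$ is compound. Apply the elimination rule for its main operator, the induction hypothesis, and the introduction rule, instantiating a quantifier with a fresh parameter.

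If $s$ and $t$ are both complex, name $t$ by $b$. A plain step from $t=b$ and $s=t$ gives $s=b$, and what has been shown leads from $A(s)$ to $A(b)$ and on to $A(t)$.
\end{proof}

\noindent Naming also shows that the restricted systems lose nothing.

\begin{theorem}\label{equivalence}
$\INFi$ and $\INFr$ have the same consequence relation, and so do $\CNFi$ and $\CNFr$.
\end{theorem}

\begin{proof}
To dispense with $(=I^{nG})$, put $t$ for $a$ in the deduction of its minor premise and derive the assumptions $t=t$ by $(=I^n)$. Conversely, $(=I^n)$ has just been derived. In each of the five restricted rules, $\exists!t$ is a premise or follows from one by $(AD)$, and so for $\exists!u$ where $u$ occurs. Name whichever of these terms is complex and apply the rule to the names instead. $(=E)$ exchanges terms and names at the premises, the discharged assumptions and the conclusion.
\end{proof}

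\begin{definition}
An application of $(\bot E_C)$ is \emph{regular} if each assumption it discharges is the major premise of an application of $(\to E)$, and its own premise is the conclusion of one of these.\footnote{The first condition is Andou's. The second gives the rule the shape of abstraction in \citep{parigot}.} A deduction is \emph{prepared} if all its applications of $(=E)$ are plain and all those of $(\bot E_C)$ regular.
\end{definition}

\begin{lemma}\label{prepare}
Any deduction in one of the four systems can be transformed into a prepared one.
\end{lemma}

\begin{proof}
Use Lemma \ref{plain} for $(=E)$. Where $(\bot E_C)$ concludes $A$, replace each discharged $\neg A$ by its deduction from $\neg A$ and $[A]$ by $(\to E)$ and $(\to I)$. Between the premise $\bot$ and the inference, insert $(\bot E)$ with conclusion $A$, followed by $(\to E)$ with a further discharged $\neg A$.
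\end{proof}

\section{Preliminaries to Normalisation}
\subsection{Maximal Segments and Normal Form}
The \emph{commuting} rules are $(\lor E)$, $(\exists E)$, $(=I^{nG})$, $(\bot E_C)$ and $(\bot E)$. The conclusion of one of the first three is \emph{fed} by its minor premises. The conclusion of $(\bot E_C)$ is fed by the minor premises of those applications of $(\to E)$ whose major premises it discharges. Nothing feeds any other formula occurrence. A \emph{segment} is a sequence of one or more occurrences each of which feeds the next.

\begin{definition}\label{normal}
A segment is \emph{maximal} if one of the following holds.

(a) It ends in the major premise of an elimination rule, $(\bot E)$, $(=E)$ and $(\iota E_3)$ included, and either it is longer than $1$ or it is concluded by the introduction rule for the operator eliminated.

(b) It ends in a conclusion of $(\bot E_C)$ or $(\bot E)$ that is the major premise of an elimination rule or the premise of $(AD)$.

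(c) It consists of formulas $t=t$, begins with a conclusion of $(=I^n)$ or a minor premise of $(=I^{nG})$, and ends in a premise of $(AD)$.

(d) It begins with an assumption $a=t$ discharged by $(=I^{nG})$ and ends in a premise of $(AD)$ with conclusion $\exists!t$.

(e) It begins with $\exists!t$, concluded from $t=t$ by $(AD)$, and ends in the major premise of $(=I^n)$ or $(=I^{nG})$ with conclusion $t=t$.

(f) It begins with a conclusion of $(=E)$, and either ends in a premise of $(AD)$ or consists of formulas $\exists!t$.

\noindent A deduction without maximal segments is in \emph{normal form}.
\end{definition}

\noindent\textsc{Comment.} This collects K\"urbis's definitions for the four systems. He takes segments to be as long as possible, keeps those through $(\bot E_C)$ apart from the others, and states (f) for chains of segments. Each of his maximal segments contains one of mine, so a deduction that is normal here is normal in his sense. Two points are spelt out in accordance with his reduction procedures. In (a) the two rules govern the same operator, so $(\iota I)$ followed by $(=E)$ is no detour (see his Sec.~6.4). In (e) the premise of $(AD)$ is $t=t$ in the case of $(=I^{nG})$, too (see procedure III in his Sec.~6.3).

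\subsection{Reduction Procedures}\label{reductions}
The \emph{proper introductions} are those for $\land$, $\lor$, $\to$, $\forall$, $\exists$ and $\iota$. The \emph{proper eliminations} are those for $\land$, $\lor$, $\to$, $\forall$ and $\exists$, together with $(\iota E_1)$ and $(\iota E_2)$.

\begin{definition}
The \emph{principal} premises are the leftmost premises of the proper eliminations and of $(\bot E)$, $(AD)$, $(=I^n)$, $(=I^{nG})$ and $(\iota I)$, and both premises of $(=E)$.

An occurrence is \emph{neutral} if it is the conclusion neither of a proper introduction nor of a commuting rule. A \emph{cut} is a major premise of a proper elimination that is not neutral. A prepared deduction is \emph{reduced} if it has no cuts and no principal premise is the conclusion of a commuting rule.
\end{definition}

\noindent An occurrence that feeds another is never principal. Two kinds of procedure lead to reduced deductions.

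\medskip
\noindent I. \emph{Contractions} apply where a proper introduction concludes the major premise $A$ of a proper elimination. For the connectives they are the usual ones. For the quantifiers, put $t$ for $a$ in the subdeduction with the eigenparameter, and graft the deduction of $\exists!t$, and for $\exists$ also that of $A^x_t$, onto the assumptions that were discharged. For $(\iota E_1)$, put $u$ for $a$ in $\Xi$ and graft on the deduction of $u=t$. For $(\iota E_2)$, put $u$ for $a$ in $\Pi$ and graft on the deductions of $F^x_u$ and $\exists!u$. As $t$ and $u$ are atomic, in every case:

\begin{quote}
$(\ast)$ The result is assembled from subdeductions of the original by, at most, putting an atomic term for a parameter and grafting onto assumptions of lower degree than the formula removed.
\end{quote}

\noindent II. \emph{Permutations} apply where a commuting inference concludes a principal premise $A$ of an inference $\rho$ with conclusion $B$. Delete $\rho$, insert a copy of it below each occurrence that feeds $A$, together with the deductions of its other premises, and let the commuting inference conclude $B$. In the case of $(\bot E)$ no copy is needed. In the case of $(\bot E_C)$ all discharged assumptions are changed together, after this pattern:

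\begin{center}
\AxiomC{$[\neg A]$}\AxiomC{$A$}\BinaryInfC{$\bot$}
\noLine\UnaryInfC{$\vdots$}\noLine\UnaryInfC{$\bot$}
\UnaryInfC{$A$}\RightLabel{$\rho$}\UnaryInfC{$B$}\DisplayProof
\qquad$\leadsto$\qquad
\AxiomC{$[\neg B]$}\AxiomC{$A$}\RightLabel{$\rho$}\UnaryInfC{$B$}\BinaryInfC{$\bot$}
\noLine\UnaryInfC{$\vdots$}\noLine\UnaryInfC{$\bot$}
\UnaryInfC{$B$}\DisplayProof
\end{center}

\noindent Both procedures keep a prepared deduction prepared and within its system. Plainness and the restrictions on $t$ and $u$ survive copying and the substitution of atomic terms. Regularity survives because nothing is grafted onto an assumption discharged by $(\bot E_C)$, so the application of $(\to E)$ to it is never contracted or permuted.

\section{Normalisation for the Four Systems}
\subsection{Removing Cuts}
Call an occurrence \emph{introduced} if some segment that ends in it begins with the conclusion of a proper introduction.

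\begin{lemma}\label{permute}
Let $\Sigma$ be a prepared deduction with last inference $\rho$, and let the deductions of the premises of $\rho$ be reduced. Permutations turn $\Sigma$ into a deduction $\Sigma^\circ$ such that:

(i) No principal premise is the conclusion of a commuting rule.

(ii) There are cuts only if $\rho$ is a proper elimination whose major premise is introduced in $\Sigma$. Each cut is then concluded by a proper introduction and is the major premise of a copy of $\rho$ whose conclusion is not principal.

(iii) If the conclusion of $\Sigma$ is neutral, that of $\Sigma^\circ$ is not introduced.
\end{lemma}

\begin{proof}
If $\rho$ has no principal premise, take $\Sigma$ itself. Otherwise let $A$ be its leftmost premise, $\Pi$ the deduction of $A$, and $B$ the conclusion. The \emph{origins} of an occurrence are the first formulas of the segments ending in it, other than conclusions of commuting rules.

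Permute $\rho$ and its copies upwards at this premise for as long as possible. No part of $\Pi$ is duplicated and each commuting inference of $\Pi$ is passed at most once, so this stops. The result is $\Pi$ with a copy of $\rho$ inserted below each origin of $A$, with $B$ for $A$ elsewhere on the segments that ended in $A$, and with $\neg B$ for the corresponding assumptions $\neg A$.

The leftmost premise of each copy is an origin of $A$. Its conclusion feeds another occurrence or ends the deduction, and so is not principal. Every principal premise of any other inference is concluded by the same rule as before, or is still an assumption. If $\rho$ is not commuting, the origins of the end formula are the conclusions of the copies. This proves the three claims, unless $\rho$ is $(=E)$.

In that case treat the second premise of each copy in the same way, taking the copies from the top down, so that only copies already treated are duplicated. The origins of the end formula remain conclusions of $(=E)$, and no cuts arise.
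\end{proof}

\begin{lemma}\label{main}
Let $\Sigma$ be a prepared deduction whose cuts have degree at most $d$. Contractions and permutations turn $\Sigma$ into a reduced deduction $\Sigma^*$. If the conclusion of $\Sigma$ is neutral and of degree greater than $d$, that of $\Sigma^*$ is not introduced.
\end{lemma}

\begin{proof}
By induction on $d$, with a subsidiary induction on the size of $\Sigma$. An assumption is left as it is. Otherwise let $\rho$ be the last inference. Reduce the deductions of its premises by the subsidiary induction hypothesis, and apply Lemma \ref{permute}. If the result has no cuts, it is reduced by (i), and (iii) gives the second claim.

If it has cuts, then by (ii) $\rho$ is a proper elimination, and its major premise $A$ was introduced once its deduction had been reduced. It follows that $A$ has degree at most $d$. For otherwise $A$ was not a cut in $\Sigma$, so it was neutral, and the second claim of the subsidiary induction hypothesis would be contradicted.

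Take a copy of $\rho$ that has a cut as its major premise and no other cut above it, and contract. The deductions of its premises were reduced, and substituting an atomic term creates no cuts. So by $(\ast)$ all cuts in the contracted subdeduction have lower degree than $A$, and the main induction hypothesis reduces it. Its conclusion is not principal, so (i) and (ii) still hold of the whole deduction, which has one cut fewer. Repeat until none is left.

The second claim holds vacuously here. If the conclusion of $\Sigma$ is neutral, $\rho$ is $(\land E)$, $(\to E)$, $(\forall E)$, $(\iota E_1)$ or $(\iota E_2)$, and its conclusion has lower degree than $A$.
\end{proof}

\subsection{Removing the Detours Specific to Negative Free Logic}
The following \emph{simplifications} apply to reduced deductions. Each replaces a subdeduction by another with the same conclusion.

\medskip
\noindent S1. If it ends with $(=E)$ with major premise $t=t$, keep only the deduction of the minor premise.

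\medskip
\noindent S2. If it ends with $(=E)$ followed by $(AD)$ with conclusion $\exists!r$, apply $(AD)$ directly to a premise of $(=E)$ that has $r$ as an argument. There is one, as the step is plain.

\medskip
\noindent S3. Suppose it ends with $(AD)$ with conclusion $\exists!t$, and the premise is $t=t$ concluded by $(=I^n)$, or $\iota xF=t$ concluded by $(\iota I)$, or an assumption $a=t$ discharged by $(=I^{nG})$. In each case that inference has $\exists!t$ as its leftmost premise. Use the deduction of this premise instead, in the third case a copy of it.

\medskip
\noindent S4. If it ends with $(=I^n)$ or $(=I^{nG})$ with conclusion $t=t$, and the major premise is concluded from $t=t$ by $(AD)$, keep only the deduction of this earlier $t=t$.

\medskip
\noindent S5. If it ends with $(\lor E)$, $(\exists E)$ or $(=I^{nG})$, and the inference discharges nothing in the deduction of some minor premise, keep only that deduction.\footnote{Definition \ref{normal} does not require S5, but it is customary and comes free.}

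\begin{lemma}\label{simplify}
Simplifications take reduced deductions to reduced deductions, and every sequence of them terminates.
\end{lemma}

\begin{proof}
The deduction evidently stays prepared. In S1--S4 the new subdeduction ends with $(AD)$ or is the deduction of a principal premise, so it does not end with a commuting rule. Its conclusion is prime (in S1, by plainness) or of the form $\exists!t$ or $t=t$. No such formula can be the major premise of a proper elimination, which is compound or is $\iota xF=t$ with $t$ atomic. So no cut arises. In S5 the conclusion is not principal. Hence the deduction stays reduced.

Assign weights to the occurrences in the deduction, working from left to right. An assumption discharged by $(=I^{nG})$ weighs as much as the deduction of the major premise of that inference, which stands to its left. Any other occurrence weighs $1$. A subdeduction weighs as much as its occurrences together.

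Each simplification replaces a subdeduction by a lighter one. This is obvious except in the third case of S3. There the copy weighs the same as its original, since its assumptions are discharged in the same way, and it replaces an assumption of that weight together with one further occurrence. No weight elsewhere increases. So the total weight falls.
\end{proof}

\noindent\textsc{Comment.} It would not be enough to restrict $(=E)$ to atomic formulas, as in Lemma 1 of \citep{kurbis}. From $a=b$ and $\exists!\iota xRxa$ it would still yield $\exists!\iota xRxb$, which is maximal by (f) but follows from neither premise by $(AD)$. Moreover, a step from $a=b$ and $\iota xF=a$ to $\iota xF=b$ could stand between $(\iota I)$ and $(\iota E_1)$. Once a contraction has put $b$ for $a$, S1 would uncover a cut whose degree may be arbitrarily high. Plainness excludes both situations.

\subsection{Normalisation}
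\begin{theorem}\label{normalisation}
Every deduction in $\INF$, $\CNF$, $\INFr$ or $\CNFr$ can be brought into normal form in the same system, with the same conclusion and no new open assumptions.
\end{theorem}

\begin{proof}
Prepare the deduction by Lemma \ref{prepare}, reduce it by Lemma \ref{main}, and simplify it for as long as possible by Lemma \ref{simplify}. None of this changes the conclusion or adds an open assumption.

By plainness, $(=E)$ concludes no formula $\exists!t$. Any other maximal segment would end in a principal premise. This is not the conclusion of a commuting rule, so (b) cannot hold and the segment is a single formula. As there are no cuts, the only cases of (a) left are $(=I^n)$ followed by $(=E)$ and $(\iota I)$ followed by $(\iota E_3)$, to which S1 and S3 would apply. S3 would also apply in cases (c) and (d), S4 in case (e), and S2 in case (f).
\end{proof}

\noindent The result is unaffected if $(\bot E_C)$ is counted as an elimination rule in (a), since its premise is always concluded by $(\to E)$. By Theorem \ref{equivalence}, whatever is deducible in $\INFi$ or $\CNFi$ has a normal deduction in the corresponding restricted system.

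\subsection{Restricting the Rules for $\bot$}
K\"urbis restricts the conclusions of $(\bot E)$ and $(\bot E_C)$ before he normalises. The proof above has no use for these restrictions. For comparison with his results I show that they can be imposed on the outcome, by variants of his and Prawitz's constructions.

\begin{corollary}
The normal deduction can be so chosen that all conclusions of $(\bot E)$ are prime and all conclusions of $(\bot E_C)$ atomic.
\end{corollary}

\begin{proof}
In a reduced deduction no conclusion of either rule is principal. Treat $(\bot E_C)$ before simplifying. If it concludes $A\to B$ or $\forall xA$, insert below it the elimination rule, with a fresh assumption $A$ or $\exists!a$ as minor premise, and then the introduction rule, discharging that assumption. Apply Lemma \ref{permute} to the elimination and contract the resulting cuts. These contractions only rename assumptions and parameters, so the deduction is again reduced, and the sum of the degrees of the conclusions of $(\bot E_C)$ has fallen. Repeat until these conclusions are all atomic or $\bot$.

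Now delete a topmost application with conclusion $\bot$, along with the applications of $(\to E)$ to its assumptions, which lead from $\bot$ to $\bot$. Some premises of $(\bot E)$ may thereby become conclusions of commuting rules. Apply Lemma \ref{permute} to them, from the top down. As the deleted application was topmost, no $(\bot E_C)$ is passed. So these applications can be removed one by one. Simplifications change no conclusion of $(\bot E_C)$.

Treat $(\bot E)$ after simplifying, from the top down. Deduce its conclusion $C$ from copies of its premise by recursion on the degree of $C$. If $C$ is prime use $(\bot E)$, and if it is $\bot$ do nothing. If it is compound, or is $\iota xF=c$ with $c$ atomic, use the introduction rule, instantiating quantifiers with parameters. Obtain $\exists!\iota xF$ from $\iota xF=c$ by $(AD)$. For any other atomic $C$ with a complex argument $r$, obtain $\exists!r$, name $r$ by $b$, and take a plain step from $b=r$ and the formula with $b$ in that place.

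No maximal segment arises. $C$ was not principal. The only major premises of elimination rules added are the old premise $\bot$ and assumptions $b=r$, and $(AD)$ is used only to draw $\exists!\iota xF$ from a conclusion of $(\iota I)$.
\end{proof}

\section{Conclusion}
One argument normalises intuitionist and classical negative free logic, without and with definite descriptions. Induction on degrees removes the detours through the connectives, the quantifiers and $\iota$. Once identity elimination is plain and the principal premises have been cleared of commuting rules, the detours through identity and existence can be removed in any order, and doing so never revives the others.

Since the proof of Theorem \ref{normalisation} nowhere uses the absence of $\land$, $\lor$ and $\exists$ from the classical systems, it also covers the classical systems with these as primitives. I have not added to K\"urbis's account of the subformula property, and his question whether there is an interesting version of it for the systems with $\iota$ is not settled here.

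\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Andou(1995)]{andou}
Andou, Y. (1995). A normalization-procedure for the first order classical natural deduction with full logical symbols. \emph{Tsukuba Journal of Mathematics} 19, 153--162.

\bibitem[Gentzen(1935)]{gentzen}
Gentzen, G. (1935). Untersuchungen \"uber das logische Schlie{\ss}en. \emph{Mathematische Zeitschrift} 39, 176--210, 405--431.

\bibitem[Indrzejczak(2021)]{indrzejczak}
Indrzejczak, A. (2021). Free logics are cut-free. \emph{Studia Logica} 109, 859--886.

\bibitem[Joachimski and Matthes(2003)]{jm}
Joachimski, F. and R. Matthes (2003). Short proofs of normalization for the simply-typed $\lambda$-calculus, permutative conversions and G\"odel's T. \emph{Archive for Mathematical Logic} 42, 59--87.

\bibitem[K\"urbis(2025)]{kurbis}
K\"urbis, N. (2025). Normalisation for negative free logics without and with definite descriptions. \emph{The Review of Symbolic Logic} 18(1). arXiv:2410.11445.

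\bibitem[Parigot(1992)]{parigot}
Parigot, M. (1992). $\lambda\mu$-calculus: an algorithmic interpretation of classical natural deduction. In \emph{Logic Programming and Automated Reasoning}, Lecture Notes in Computer Science 624, 190--201. Springer.

\bibitem[Petrukhin(2026)]{petrukhin}
Petrukhin, Y. (2026). Normalisation for a neutral free logic with definite descriptions. arXiv:2610.40816.

\bibitem[Prawitz(1965)]{prawitz}
Prawitz, D. (1965). \emph{Natural Deduction: A Proof-Theoretical Study}. Stockholm: Almqvist \& Wiksell.

\bibitem[Russell(1905)]{russell}
Russell, B. (1905). On denoting. \emph{Mind} 14, 479--493.

\bibitem[St{\aa}lmarck(1991)]{stalmarck}
St{\aa}lmarck, G. (1991). Normalization theorems for full first order classical natural deduction. \emph{The Journal of Symbolic Logic} 56, 129--149.

\bibitem[Suresh(2026)]{suresh}
Suresh, S. P. (2026). New proofs of weak normalization for propositional logic. arXiv:2609.14314.

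\bibitem[Tennant(1978)]{tennant}
Tennant, N. (1978). \emph{Natural Logic}. Edinburgh University Press.

\end{thebibliography}
\end{document}
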